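\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\oG}{\overline G}
\newcommand{\hc}{\widehat c}
\newcommand{\tgl}{\widetilde{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Abel--Jacobi section and quantum double ramification hierarchies}
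\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buryak and Rossi that the Hamiltonians of the quantum double ramification hierarchy commute and that their densities satisfy recursion relations. The geometric fact behind the theorem is a splitting formula for psi-classes on the double ramification cycle. We prove this formula directly, by finding the zeros and poles of one rational section of a line bundle on the closure of the Abel--Jacobi section. The argument uses no virtual classes, degeneration formula, localization or logarithmic geometry.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Integrals over the double ramification cycles $DR_g(a_1,\ldots,a_n)$ turn any cohomological field theory into an integrable system. The classical version of this construction, inspired by Symplectic Field Theory \cite{EGH00}, is due to Buryak \cite{Bur15}. Buryak and Rossi \cite{BR16} quantized it. Their main result says that the quantum Hamiltonians commute and that their densities obey two recursions, the first of which recovers the hierarchy from a single Hamiltonian.

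The difficulty of that result lies in a formula of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ15}, which writes $(a_1\psi_1-a_2\psi_2)DR_g(a_1,\ldots,a_n)$ as a sum of pairs of double ramification cycles glued together. We know of two proofs of this formula. The original one maps the space of rubber maps to a Losev--Manin space, applies Li's degeneration formula \cite{Li02}, removes the disconnected contributions by localization, and corrects the psi-classes for the stabilization of the source. The second, by Costantini, Sauvaget and Schmitt \cite{CSS21}, also covers twisted cycles and was applied to quantum hierarchies in \cite{BlR25}. It uses the polynomiality of the cycle and its expression through strata of differentials to reduce the problem to spaces of multi-scale differentials.

Here we argue as follows. The double ramification cycle is the intersection, in the universal Jacobian, of the zero section with the closure $Z$ of the Abel--Jacobi section. A general point of $Z$ is a smooth curve with a line bundle admitting a meromorphic section with divisor $\sum a_ix_i$. Let $\theta$ be the ratio of the leading coefficients of this section at $x_1$ and $x_2$. Since $Z$ is irreducible of known dimension, a dimension count shows that the zeros and poles of $\theta$ come only from curves with two smooth components. Their multiplicities are the lengths of the rings $\C[t_1,\ldots,t_m]/(t_1^{k_1},\ldots,t_m^{k_m})$. This gives an equality of actual cycles in the Jacobian, and its pull-back by the zero section is the splitting formula. Because we meet the zero section only at the very end, no excess intersection has to be analysed.

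Several of the ingredients have earlier sources. The description of the cycle by means of $Z$ is due to Holmes \cite{Hol21} and Holmes, Kass and Pagani \cite{HKP18}. Integer twists at the nodes, and the monomial equations they impose on the smoothing parameters, are the basis of \cite{Hol21,MW20}; Lemma~\ref{lemma:node} and the charts $U_K$ below are elementary instances of those constructions. Products of twists occur as local multiplicities in \cite{HS21}. The use of leading coefficients to compute psi-classes goes back to \cite{Ion02} for covers and \cite{Sau19} for differentials, and splitting formulae for logarithmic cycles can be found in \cite{Spe25}. Our contribution is the computation of the divisor of $\theta$ on $Z$, which replaces all the machinery listed above.

In Section~\ref{section:splitting} we prove the splitting formula, for all values of $a_1$ and $a_2$ at once. We use standard facts on nodal curves, Zariski's Main Theorem and the formal properties of Gysin maps. The comparison theorem of \cite{Hol21,HKP18} is quoted only to say that our cycle is the one in \cite{BR16}. In Section~\ref{section:hierarchy} we deduce commutativity and recursion for an arbitrary cohomological field theory. This deduction is formal and follows \cite{BR16}, with the details written out. The polynomiality statement in the appendix of \cite{BR16} is a separate result, which we neither use nor reprove.

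\section{Splitting formula for the double ramification cycle}\label{section:splitting}

We work over $\C$, with rational Chow groups. Intersection theory is that of \cite{Ful98}, extended to Deligne--Mumford stacks in \cite{Vis89}.

\subsection{The double ramification cycle}

Let $\cJ=\cJ_{g,n}\to\oM_{g,n}$, $n\ge1$, be the universal Jacobian of line bundles having degree zero on every irreducible component. It is smooth and separated of relative dimension $g$. Denote its zero section by $\iota$. A list of integers $A=(a_1,\ldots,a_n)$ with zero sum defines the Abel--Jacobi section $\sigma=\cO(\sum a_ix_i)$ over $\cM_{g,n}$. Let $Z=Z_g(A)$ be the closure of $\sigma(\cM_{g,n})$ in $\cJ$. It is integral of dimension $3g-3+n$. We take as our definition
\begin{equation}\label{eq:definition}
DR_g(A):=\iota^![Z_g(A)].
\end{equation}
By \cite[Theorem~1.3]{Hol21} and the last remark of \cite[Section~3]{HKP18}, this class equals the push-forward to $\oM_{g,n}$ of the virtual class of the space of rubber maps. (For $g=0$ both are $1$. For $A=0$, formula \eqref{eq:definition} gives the usual value $(-1)^g\lambda_g$.)

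If $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forgets the last point, then $\cJ_{g,n+1}=\pi^*\cJ_{g,n}$. As $\pi$ is flat with smooth connected general fibre, the preimage of $Z_g(A)$ is $Z_g(A,0)$. Hence
\begin{equation}\label{eq:forget}
DR_g(A,0)=\pi^*DR_g(A).
\end{equation}

From now on $n\ge2$. For $I\subset\{1,\ldots,n\}$ write $A_I=(a_i)_{i\in I}$ and $a_I=\sum_{i\in I}a_i$. Let
$$
gl\colon\oM_{g_1,|I|+m}\times\oM_{g_2,|J|+m}\to\oM_{g_1+g_2+m-1,|I|+|J|}
$$
glue two curves along their last $m$ points. For $\{s,t\}=\{1,2\}$ put
\begin{equation}\label{eq:B}
B_{st}:=\sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\ s\in I,\ t\in J}}\ \sum_{\substack{m\ge1,\ g_1,g_2\ge0\\ g_1+g_2+m-1=g}}\ \sum_{\substack{K\in\Z_{>0}^m\\ k_1+\ldots+k_m=a_I}}\frac{k_1\cdots k_m}{m!}\,gl_*\big(DR_{g_1}(A_I,-K)\times DR_{g_2}(A_J,K)\big),
\end{equation}
where $K=(k_1,\ldots,k_m)$ and terms with an unstable factor are omitted.

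\begin{theorem}[Splitting formula]\label{theorem:splitting}
For every $A$ we have $(a_1\psi_1-a_2\psi_2)DR_g(A)=B_{12}-B_{21}$.
\end{theorem}

For $a_1a_2\ne0$ this is \cite[Corollary~2.2]{BSSZ15}. The rest of the section is devoted to the proof.

\subsection{The ratio of leading coefficients}

Let $\cL$ be a universal line bundle on the curve over $\cJ$, and let $\mathbb L_i$ be the cotangent line at $x_i$. Consider the line bundle
$$
\cN:=(x_1^*\cL\otimes\mathbb L_1^{a_1})\otimes(x_2^*\cL\otimes\mathbb L_2^{a_2})^{-1},\qquad \iota^*c_1(\cN)=a_1\psi_1-a_2\psi_2.
$$
At a point $(C,L)$ of $\sigma(\cM_{g,n})$, the bundle $L$ has a rational section $f$ with divisor $\sum a_ix_i$, unique up to a scalar. Its leading coefficient at $x_i$ is a non-zero vector in $L_{x_i}\otimes\mathbb L_i^{a_i}$. The ratio of the leading coefficients at $x_1$ and $x_2$ does not depend on the scalar. It defines a rational section $\theta$ of $\cN|_Z$ with no zeros or poles over $\cM_{g,n}$.

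We study $\theta$ along \emph{arcs}, that is, maps from $\Spec\C[[\varpi]]$ whose generic point lies over $\cM_{g,n}$. Every closed point of $Z$, or of its normalization, is the centre of an arc. An arc in $Z$ gives a family of stable curves with normal total space, a line bundle $\cL$ on it, and a rational section $f$ of $\cL$ with
$$
\dv f=\sum_i a_ix_i+\sum_v h_vC_v,\qquad h_v\in\Z.
$$
Here the $C_v$ are the irreducible components of the special fibre $C$. Put $L:=\cL|_C$ and $f_v:=(\varpi^{-h_v}f)|_{C_v}$. Away from the nodes of $C$, the divisor of $f_v$ is $\sum_{x_i\in C_v}a_ix_i$. If $x_1\in C_v$ and $x_2\in C_{v'}$, then along the arc
\begin{equation}\label{eq:order}
\ord\theta=h_v-h_{v'}.
\end{equation}

\begin{lemma}\label{lemma:node}
Let $q$ be a node of $C$ with local equation $zw=\varpi^\ell$, the branch $w=0$ lying in $C_v$ and the branch $z=0$ in $C_{v'}$. Let $-k$ be the order of $f_v$ at $q$ on the first branch. Then $\varpi^{-h_v}z^kf$ generates $\cL$ at $q$, and $h_v-h_{v'}=k\ell$.
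\end{lemma}
\begin{proof}
Trivialize $\cL$ over the completed local ring at $q$, which is normal. The divisor of $F=\varpi^{-h_v}z^kf$ is $h_{v'}-h_v+k\ell$ times the second branch. So one of $F$ and $F^{-1}$ is regular. By the choice of $k$, its restriction to the first branch does not vanish at $q$. Therefore $F$ is a unit and its divisor is zero.
\end{proof}

Suppose in particular that $C$ consists of two smooth components $C_1\ni x_1$ and $C_2\ni x_2$ meeting at $q_1,\ldots,q_m$, and let $I$ be the set of markings on $C_1$. The lemma and the equality $\deg L|_{C_1}=0$ give integers $k_j$ with
\begin{equation}\label{eq:twists}
\ord\theta=k_1\ell_1=\ldots=k_m\ell_m,\qquad k_1+\ldots+k_m=a_I.
\end{equation}
Since $\ell_j>0$, the $k_j$ are determined by $\ell_1,\ldots,\ell_m$ and $a_I$. They all have the sign of $a_I$, and they vanish if $a_I=0$.

\subsection{Zeros and poles}

We call a stratum of $\oM_{g,n}$, that is, the locus of curves with a given dual graph, \emph{splitting} if its curves have two smooth components $C_1\ni x_1$ and $C_2\ni x_2$, and $a_I\neq0$.

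\begin{lemma}\label{lemma:support}
The generic point of every component of $\dv\theta$ lies over a splitting stratum.
\end{lemma}
\begin{proof}
Consider a stratum of curves $C$ with $r$ irreducible components, $m$ nodes joining distinct components and $\delta$ other nodes. Let $(C,L)\in Z$, and choose an arc with this centre. At a node with $v=v'$, Lemma~\ref{lemma:node} gives $k=0$ and shows that $f_v$ generates $L$. So $L|_{C_v}$ is the bundle of a divisor supported on the markings and on the points where $C_v$ meets other components. For fixed $C$ this leaves countably many possibilities for the restrictions $L|_{C_v}$. The line bundles with given restrictions form a torsor under $(\C^*)^{m-r+1}$. Thus the fibre of $Z$ over $C$ has dimension at most $m-r+1$.

The stratum has codimension $m+\delta$, so the part of $Z$ over it has codimension at least $r-1+\delta$ in $Z$. It can contain the generic point of a divisor only if $r=1$, or if $r=2$ and $\delta=0$. If such a stratum is not splitting, then $\ord\theta=0$ on every arc centred over it, by \eqref{eq:order} and \eqref{eq:twists}. Taking arcs transverse to the prime divisors of the normalization of $Z$, we see that the stratum contributes nothing to $\dv\theta$.
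\end{proof}

To each gluing map correspond two morphisms
$$
\cJ_{g_1,|I|+m}\times\cJ_{g_2,|J|+m}\ \xleftarrow{\ \rho\ }\ gl^*\cJ\ \xrightarrow{\ \tgl\ }\ \cJ.
$$
The map $\tgl$ is finite. The map $\rho$ restricts a line bundle to the two glued curves, and is a $(\C^*)^{m-1}$-torsor. Define a cycle $\widetilde B_{st}$ on $\cJ$ by the sum \eqref{eq:B}, with $gl_*(DR_{g_1}\times DR_{g_2})$ replaced by
\begin{equation}\label{eq:lifted}
\tgl_*\rho^*\big[Z_{g_1}(A_I,-K)\times Z_{g_2}(A_J,K)\big].
\end{equation}

\begin{proposition}\label{proposition:divisor}
We have the equality of cycles $\dv\theta=\widetilde B_{12}-\widetilde B_{21}$.
\end{proposition}
\begin{proof}
The cycle \eqref{eq:lifted} is irreducible, with generic point over a splitting stratum. By Lemma~\ref{lemma:support} it is therefore enough to compare the two sides over such a stratum, and we can do this \'etale locally. Exchanging $x_1$ and $x_2$ changes the sign of both sides, so we may assume that $a_I>0$.

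Take a small irreducible \'etale neighbourhood $U$ of a point of the stratum. Near the node $q_j$ the curve over $U$ is given by $z_jw_j=t_j$, where $t_1,\ldots,t_m$ are part of a coordinate system. The stratum is $\Delta=\{t_1=\ldots=t_m=0\}$, and over it $w_j=0$ is the branch of $C_1$. The smooth curves form $U^\circ=\{t_1\cdots t_m\ne0\}$. We keep the letter $Z$ for the base change of $Z$ to $U$. For $K\in\Z_{>0}^m$ with sum $a_I$, let $W_K\subset\cJ|_\Delta$ be the locus where
$$
L|_{C_1}\cong\cO\Big(\sum_{i\in I}a_ix_i-\sum_jk_jq_j\Big),\qquad L|_{C_2}\cong\cO\Big(\sum_{i\in J}a_ix_i+\sum_jk_jq_j\Big).
$$
Over $\Delta$ the gluing map consists of $m!$ copies of $\Delta$, one for each numbering of the nodes. So we must show that the components of $\dv\theta$ lying over $\Delta$ add up to
\begin{equation}\label{eq:local}
\sum_K k_1\cdots k_m\,[W_K].
\end{equation}

\emph{Step 1: a chart for each $K$.} Put $\tau=t_1^{k_1}$ and $s_1=1$. Let $U_K\subset U\times(\C^*)^{m-1}$ be defined by the equations
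$$
t_j^{k_j}=s_j\tau,\qquad j=2,\ldots,m,
$$
where $s_2,\ldots,s_m$ are the coordinates on the torus. The locus $\tau\ne0$ in $U_K$ is isomorphic to $U^\circ$. The locus $\tau=0$ is the subscheme $\{t_1^{k_1}=\ldots=t_m^{k_m}=0\}\times(\C^*)^{m-1}$, of dimension $\dim U-1$. Hence $U_K$ is an integral complete intersection, and
\begin{equation}\label{eq:length}
\dv\tau=k_1\cdots k_m\,[\Delta\times(\C^*)^{m-1}].
\end{equation}

On the curve over $U_K$ define a Cartier divisor $T$, supported on the components $C_1$ of the fibres over $\tau=0$. Its equation is $w_j^{k_j}$ near $q_j$, and $\tau$ near the other points of $C_1$. These equations are compatible, because $z_j^{k_j}w_j^{k_j}=s_j\tau$. Let $f$ be the canonical rational section of $\cO(\sum a_ix_i+T)$. Over $\tau=0$, the sections $f/\tau$ on $C_1$ and $f$ on $C_2$ have divisor $\sum a_ix_i$ away from the nodes, and at $q_j$ the bundle is generated by
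$$
s_j^{-1}z_j^{k_j}\,(f/\tau)=w_j^{-k_j}f.
$$
So the restrictions to $C_1$ and $C_2$ are those defining $W_K$, and they are glued at $q_j$ by $s_j$ times a fixed identification. We obtain a morphism $\phi_K\colon U_K\to\cJ|_U$ which equals $\sigma$ on $U^\circ$ and maps $\Delta\times(\C^*)^{m-1}$ bijectively onto $W_K$. It is thus an injective birational morphism $U_K\to Z$. As $x_1\in C_1$ and $x_2\in C_2$, the section $\phi_K^*\theta$ is $\tau$ times a generator of $\phi_K^*\cN$.

\emph{Step 2: the charts see every branch of $Z$ exactly once.} By Zariski's Main Theorem, $\phi_K$ identifies the normalization $U_K^\nu$ with an open subset of the normalization $Z^\nu$. Take a closed point of $Z^\nu$ over $\Delta$ and an arc centred at it, and let $\ell_j=\ord t_j$. Since $Z^\nu$ is separated over $U$, the point belongs to $U_K^\nu$ if and only if the image of the arc in $U$ lifts to $U_K$. This happens if and only if $k_1\ell_1=\ldots=k_m\ell_m$, which by \eqref{eq:twists} holds for exactly one $K$.

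A divisor on a variety is the push-forward of the corresponding divisor on its normalization \cite[Example~1.2.3]{Ful98}. Therefore the part of $\dv\theta$ over $\Delta$ is $\sum_K\phi_{K*}\dv\tau$. By \eqref{eq:length} this equals \eqref{eq:local}.
\end{proof}

\subsection{Restriction to the zero section}

\begin{proof}[Proof of Theorem~\ref{theorem:splitting}]
Apply $\iota^!$ to Proposition~\ref{proposition:divisor}. The left-hand side represents $c_1(\cN)\cap[Z]$, so it gives $(a_1\psi_1-a_2\psi_2)DR_g(A)$. On the right-hand side, let $\iota'$ be the zero section of $gl^*\cJ$. Then $\iota^!\,\tgl_*=gl_*\,\iota'^!$ by \cite[Theorem~6.2]{Ful98}, and $\iota'^!\rho^*=(\rho\circ\iota')^!$ by \cite[Proposition~6.5]{Ful98}. But $\rho\circ\iota'$ is the product of the two zero sections. So \eqref{eq:lifted} is sent to $gl_*(DR_{g_1}(A_I,-K)\times DR_{g_2}(A_J,K))$.
\end{proof}

\begin{remark}
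For $g=1$ and $A=(a,-a)$ with $a>1$, the only splitting stratum consists of two rational curves meeting twice. All the $W_K$ coincide, and $Z^\nu$ separates them. The theorem reads $a\int_{DR_1(a,-a)}(\psi_1+\psi_2)=\frac12\sum_{k=1}^{a-1}k(a-k)$. This gives the known value $\int_{DR_1(a,-a)}\psi_1=\frac{a^2-1}{24}$.
\end{remark}

\section{Commutativity and recursion for the quantum hierarchy}\label{section:hierarchy}

\subsection{Hamiltonians}

We recall the definitions of \cite{BR16}. Let $c_{g,n}\colon V^{\otimes n}\to H^{even}(\oM_{g,n};\C)$ be a cohomological field theory with metric $\eta$ and basis $e_1,\ldots,e_N$, where $e_1$ is the unit. Repeated Greek indices are summed. Put
$$
\hc_{g,n}:=\Big(\sum_{j=0}^g(i\hbar)^{g-j}(-\eps^2)^j\lambda_j\Big)c_{g,n}.
$$
The axioms of the theory and the multiplicativity of the total Chern class of the Hodge bundle give
\begin{equation}\label{eq:cohft}
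gl^*\hc_{g,n}(v_I\otimes v_J)=(i\hbar)^{m-1}\prod_{j=1}^m\eta^{\mu_j\nu_j}\cdot\hc_{g_1,|I|+m}\big(v_I\otimes\otimes_je_{\mu_j}\big)\times\hc_{g_2,|J|+m}\big(v_J\otimes\otimes_je_{\nu_j}\big),
\end{equation}
as well as $\hc_{g,n+1}(v\otimes e_1)=\pi^*\hc_{g,n}(v)$.

The space $\C[p^\alpha_{k>0}][[p^\alpha_{k\le0},\eps,\hbar]]$ carries the product
\begin{equation}\label{eq:star}
F\star H=\sum_{m\ge0}\frac{(i\hbar)^m}{m!}\sum_{k_1,\ldots,k_m>0}\ \prod_{j=1}^mk_j\eta^{\mu_j\nu_j}\cdot\frac{\dd^mF}{\dd p^{\mu_1}_{k_1}\cdots\dd p^{\mu_m}_{k_m}}\,\frac{\dd^mH}{\dd p^{\nu_1}_{-k_1}\cdots\dd p^{\nu_m}_{-k_m}},
\end{equation}
with commutator $[F,H]=F\star H-H\star F$. Write $p_a:=p_a^\mu e_\mu$. For $d,q\ge0$, the densities and their two-point analogues are the following formal Fourier series with coefficients in this space:
\begin{align}
G_{\alpha,d}(x)&:=\sum\frac{e^{-iax}}{n!}\int_{DR_g(a,a_1,\ldots,a_n)}\psi_1^d\ \hc_{g,n+1}(e_\alpha\otimes p_{a_1}\otimes\ldots\otimes p_{a_n}),\label{eq:one-point}\\
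G_{\alpha,d;\beta,q}(x,y)&:=\sum\frac{e^{-iax-iby}}{n!}\int_{DR_g(a,b,a_1,\ldots,a_n)}\psi_1^d\psi_2^q\ \hc_{g,n+2}(e_\alpha\otimes e_\beta\otimes p_{a_1}\otimes\ldots\otimes p_{a_n}).\label{eq:two-point}
\end{align}
The sums run over all $g,n\ge0$ for which the moduli space is stable and over all integer multiplicities with zero sum. We also set $G_{\alpha,-1}:=\eta_{\alpha\mu}u^\mu$, where $u^\mu=\sum_kp^\mu_ke^{ikx}$, and $G_{\alpha,-1;\beta,q}:=0$. The symbol $\int dx$ denotes the zeroth Fourier coefficient, and the Hamiltonians are $\oG_{\alpha,d}:=\int G_{\alpha,d}\,dx$. Finally, put
$$
\frac{\dd}{\dd u^\beta}:=\frac{\dd}{\dd p^\beta_0},\qquad D:=\eps\frac{\dd}{\dd\eps}+2\hbar\frac{\dd}{\dd\hbar}+\sum_kp^\mu_k\frac{\dd}{\dd p^\mu_k}.
$$
On differential polynomials in the $u^\mu$ these are the operators used in \cite{BR16}. Working with Fourier coefficients, we need no assumption that the densities are differential polynomials.

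\subsection{Commutator of two densities}

\begin{lemma}\label{lemma:commutator}
For $d\ge-1$ and $q\ge0$ we have
$$
\frac1\hbar[G_{\alpha,d}(x),G_{\beta,q}(y)]=\dd_xG_{\alpha,d+1;\beta,q}(x,y)-\dd_yG_{\alpha,d;\beta,q+1}(x,y).
$$
\end{lemma}
\begin{proof}
Applying $\dd/\dd p^\mu_k$ to \eqref{eq:one-point} adds a marked point with multiplicity $k$ and insertion $e_\mu$. If $d=-1$, the claim follows from this and from $[p^\mu_{-a},F]=-i\hbar a\,\eta^{\mu\nu}\dd F/\dd p^\nu_a$.

Let $d\ge0$, and replace the cycle $DR_g$ in \eqref{eq:two-point} by $B_{21}$. Each term of \eqref{eq:B} splits, by \eqref{eq:cohft}, into a product of two integrals. The one containing the first point has new multiplicities $K$, and the one containing the second point has new multiplicities $-K$. Summing over the ways to distribute the other $n=n_1+n_2$ points turns $1/n!$ into $1/(n_1!\,n_2!)$. Comparing with \eqref{eq:star}, we see that the result is $(i\hbar)^{-1}$ times the sum of the terms with $m\ge1$ in $G_{\alpha,d}(x)\star G_{\beta,q}(y)$. In the same way $B_{12}$ gives the opposite product. The terms with $m=0$ cancel in the commutator. So the left-hand side of the lemma is \eqref{eq:two-point} with $DR_g$ replaced by $i(B_{21}-B_{12})$. By Theorem~\ref{theorem:splitting} this cycle is $(-ia\psi_1+ib\psi_2)DR_g$, which produces the right-hand side.
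\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{BR16}}]\label{theorem:main}
For any cohomological field theory, any $1\le\alpha,\beta\le N$ and any $d,q\ge-1$ we have
\begin{gather}
[\oG_{\alpha,d},\oG_{\beta,q}]=0,\label{eq:commute}\\
\dd_x(D-1)G_{\alpha,d+1}=\frac1\hbar[G_{\alpha,d},\oG_{1,1}],\label{eq:first}\\
\dd_x\frac{\dd G_{\alpha,d+1}}{\dd u^\beta}=\frac1\hbar[G_{\alpha,d},\oG_{\beta,0}].\label{eq:second}
\end{gather}
\end{theorem}
\begin{proof}
For $q\ge0$, the zeroth Fourier coefficient in $y$ of Lemma~\ref{lemma:commutator} is
\begin{equation}\label{eq:flow}
\frac1\hbar[G_{\alpha,d}(x),\oG_{\beta,q}]=\dd_x\int G_{\alpha,d+1;\beta,q}(x,y)\,dy.
\end{equation}
The right-hand side has no zeroth coefficient in $x$, which gives \eqref{eq:commute}. The remaining Hamiltonians $\oG_{\beta,-1}=\eta_{\beta\mu}p^\mu_0$ are central.

The integral in \eqref{eq:flow} is the part of \eqref{eq:two-point} with $b=0$. For $q=0$ it is $\dd G_{\alpha,d+1}/\dd p_0^\beta$, which gives \eqref{eq:second}.

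For $(\beta,q)=(1,1)$, let $\pi$ forget the second point. The term with $(g,n)=(0,1)$ vanishes, since $\psi_2=0$ on $\oM_{0,3}$. In the other terms, both $DR_g$ and $\hc$ are pulled back by $\pi$, see \eqref{eq:forget}, and $\pi_*(\psi_1^{d+1}\psi_2)=(2g-1+n)\psi_1^{d+1}$. So the integral is $G_{\alpha,d+1}$ with its $(g,n)$ term multiplied by $2g-1+n$. On this term $D$ acts by $2g+n$, and \eqref{eq:first} follows.
\end{proof}

\subsection{Recovering the densities}

For completeness we recall how \cite{BR16} uses \eqref{eq:first}. Take $(\beta,q)=(1,0)$ and $b=0$ in \eqref{eq:two-point} and forget the second point again. We have $\pi_*\psi_1^{d+1}=\psi_1^d$ for $d\ge0$ and $\pi_*1=0$, while $\oM_{0,3}$ contributes $\delta_{d,-1}\eta_{\alpha\mu}u^\mu$. This proves the string equation
$$
\frac{\dd G_{\alpha,d+1}}{\dd u^1}=G_{\alpha,d},\qquad d\ge-1.
$$
Suppose now, as is done throughout \cite{BR16}, that the densities are differential polynomials. (This is now known to be always true, because $DR_g(A)$ is polynomial in $A$ \cite{Pix23,Spe24}.) On differential polynomials $\dd_x$ kills only constants, and $D-1$ multiplies each term of \eqref{eq:one-point} by a positive number. As constants are central, \eqref{eq:first} determines all the $G_{\alpha,d}$ up to constants from $\oG_{1,1}$ and $G_{\alpha,-1}$. The string equation then fixes the constants.

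\end{document}
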